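\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\def\AC{\mathcal{A}}
\def\DC{\mathcal{D}}
\def\LC{\mathcal{L}}
\def\R{\mathbf{R}}
\def\1{\mathbf{1}}
\def\al{\alpha}
\def\be{\beta}
\def\ga{\gamma}
\def\de{\delta}
\def\ep{\epsilon}
\def\la{\lambda}
\def\si{\sigma}
\def\om{\omega}

\newcommand{\Pf}{\par\noindent{\em Proof. }}
\newcommand{\Qed}{\hfill$\Box$\medskip}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}
\newtheorem{remark}{Remark}

\begin{document}
\title{A SHORT PROOF OF THE LIMIT THEOREM FOR POSITION DEPENDENT
CONTINUOUS-TIME RANDOM WALKS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kolokoltsov's limit theorem for continuous-time random walks (CTRW)
with coupled, position dependent jumps and waiting times is proved by
an elementary method. Dynkin's formula reduces it to the convergence
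of occupation measures, and this follows from one H\"older estimate
and one mollification. No transition densities, convergence of
semigroups or Skorokhod topology are used, and nothing is assumed
about the limiting generator beyond conditions on its coefficients.
\end{abstract}

\paragraph{Running Head:} CTRW limits via occupation measures.

\section{Introduction}

Let a particle start at $x\in\R^d$ and make jumps $Y_1,Y_2,\dots$
after waiting times $V_1,V_2,\dots$. Its position at time $t$,
\begin{equation}\label{ctrw}
 x+Y_1+\dots+Y_{N_t},\qquad N_t=\max\{n: V_1+\dots+V_n\le t\},
\end{equation}
is the continuous-time random walk of Montroll and Weiss \cite{MW}.
Scaling limits for i.i.d.\ heavy-tailed pairs $(Y_i,V_i)$ were found
in \cite{MS}, \cite{BMS}. Kolokoltsov \cite{Ko} let the joint law of
each pair depend on the current position and time. His main result
(Theorem 5.1 of the arXiv version, whose numbering we use) says that
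the marginals of the scaled walk converge, locally uniformly in $t$,
to those of $Y(Z(t))$. Here $X=(Y,V)$ is a stable-like process with a
generator $\LC$, and $Z$ is the inverse of $V$.

The proof in \cite{Ko} rests on two regularity statements about $X$:
that $\LC$ has a smooth invariant core (Theorem 3.1), and that
$(Y(s),V(s'))$ has a density differentiable in time (Proposition
4.4). Both are stated without a separate proof; the first extends the
analysis of stable-like processes in \cite{Ko00}. A more detailed
argument for a related model is given in \cite{Ko22}, again with
densities. The route that is now standard, see the survey \cite{BT},
is the continuous mapping theorem of Straka and Henry \cite{SH}. Its
input is the convergence of the space-time walk in the Skorokhod
space, which in turn needs a core or a uniqueness theorem for $\LC$.
Its output is convergence of paths, and fixed discontinuities must
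still be excluded to reach all marginals.

We avoid both routes. If $U$ is the mean occupation measure of $X$,
then, since $V$ increases, Dynkin's formula reads
\[
 Ef(X(Z(t)))=f(X(0))+\int_{\{u\le t\}}\LC f\,dU ,
\]
where $u$ is the last coordinate. The same holds for the walk. The
random time is gone and the integrand is bounded, so it is enough to
show that the occupation measures converge. On a function $\LC\psi$
with $\psi$ compactly supported this is immediate, because its
integral is $-\psi(X(0))$. It remains to see that such functions are
dense, and we prove this by hand.

Several ingredients are borrowed. Occupation measures describe the law
of the limit in \cite{MSt} and \cite{BS}. The closest argument is that
of \cite{Ko22}, where sums over the steps of the walk are compared
with an occupation integral; there the kernel is singular and the
convergence of semigroups is an input. Combining consistency with a
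dense range is Trotter's principle \cite{Tr}. The density proof uses
Glaeser's inequality \cite{Gl}, a Lipschitz coupling of L\'evy
measures in the spirit of \cite{Ko11}, and a commutator estimate of
the kind introduced by Friedrichs \cite{Fr}.

Section 2 fixes the model and checks that the generators converge;
this calculation is essentially the one in \cite{Ko}. Section 3 proves
the density statement, Section 4 treats the hitting times, and Section
5 gives the theorem. No result of \cite{Ko} is used.

We write $z=(x,u)$ for points of $H=\R^d\times[0,\infty)$, put
$H_T=\{z\in H: u\le T\}$, $\bar y=y/|y|$, and
\[
 \Delta_y\phi(z)=\tfrac12[\phi(x+y,u)+\phi(x-y,u)]-\phi(x,u).
\]
The space $C_\infty$ of continuous functions vanishing at infinity
carries the sup-norm $\|\cdot\|$. Smooth functions on $H$ with all
derivatives bounded form $C_b^\infty$. Those vanishing for large $|x|$
form $\DC$, and those vanishing for large $|z|$ form $C_c^\infty$;
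there is no condition at $u=0$. We write $(f,\mu)=\int f\,d\mu$, and
$d\om$ is the surface measure on $S^{d-1}$. The positive constants
$C,c$ depend only on the model and on a given test function.

\section{Double-scaled walks and their generators}

Fix $\al\in(0,2)$ and $\be\in(0,1)$. We make two assumptions.

\medskip\noindent
(A) The function $S(z,\om)\ge0$ on $H\times S^{d-1}$ is continuous and
even in $\om$, has bounded first and second derivatives in $z$, and
$\int S(z,\om)\,d\om\le C$. The function $w(z)$ has bounded first
derivatives, and $c\le w\le C$.

\medskip\noindent
(B) The probability measures $p(z;dy\,dv)$ on $H$ are weakly
continuous in $z$, invariant under $y\mapsto-y$, and give no mass to
$\{y=0\}$ or $\{v=0\}$. Uniformly in $z$, as $n\to\infty$,
\begin{align}
 \al n^\al\,p(z;|y|>n,\ \bar y\in\Omega)&\to\int_\Omega S(z,\om)\,d\om,
 \label{taily}\\
 \be n^\be\,p(z;v>n,\ |y|>A)&\to w(z,A) \label{tailv}
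\end{align}
for each open $\Omega\subset S^{d-1}$ with null boundary and each
$A\ge0$. Here $w(z,0)=w(z)$, and $w(z,A)\to0$ as $A\to\infty$ for each
$z$.

\begin{remark}
The hypotheses of Theorem 5.1 in \cite{Ko} imply (A) and (B). The
bound on $\int S\,d\om$ follows by averaging the bound on
$\int|(\bar p,\om)|^\al S\,d\om$ assumed there over unit vectors
$\bar p$. The non-degeneracy of $S$ and the third derivatives assumed
there are not needed.
\end{remark}

For $\tau>0$ the walk $X^\tau=(Y^\tau,V^\tau)$ starts at $(x,0)$ and
moves only at the times $\tau,2\tau,\dots$. From $z$ it makes the step
$(\tau^{1/\al}y,\tau^{1/\be}v)$, where $(y,v)$ has law $p(z;\cdot)$.
Let $\mu^\tau_z$ be the law of this step divided by $\tau$. Let
$\mu^0_z$ be the measure on the axes $\{v=0\}\cup\{y=0\}$ equal to
$S(z,\om)r^{-1-\al}dr\,d\om$ on the first (with $y=r\om$) and to
$w(z)v^{-1-\be}dv$ on the second. For all $\tau\ge0$ put
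\begin{equation}\label{gen}
 \LC_\tau\phi(z)=\int\big[\Delta_y\phi(x,u+v)+\phi(x,u+v)-\phi(x,u)\big]
 \,\mu^\tau_z(dy\,dv).
\end{equation}
By symmetry, $I+\tau\LC_\tau$ is the one-step transition operator of
the walk. The operator $\LC=\LC_0$ is the limiting generator of
\cite{Ko}:
\[
 \LC\phi(z)=\int S(z,\om)\,d\om\int_0^\infty\frac{\Delta_{r\om}\phi(z)}{r^{1+\al}}\,dr
 +w(z)\int_0^\infty\frac{\phi(x,u+v)-\phi(z)}{v^{1+\be}}\,dv .
\]

Use \eqref{taily} with $\Omega=S^{d-1}$, \eqref{tailv} with $A=0$, and
$p\le1$ for small $n$. For all $z$, $\tau\ge0$ and $r>0$ this gives
\begin{gather}
 \mu^\tau_z(|y|>r)\le Cr^{-\al},\qquad \mu^\tau_z(v>r)\le Cr^{-\be},
 \label{upper}\\
 \mu^\tau_z(v>r)\ge cr^{-\be}\quad\text{if }\tau\le cr^\be. \label{lower}
\end{gather}
Integrating \eqref{upper} we get
\begin{equation}\label{small}
 \int_{|y|+v\le\ep}(|y|^2+v)\,d\mu^\tau_z\le C(\ep^{2-\al}+\ep^{1-\be}).
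\end{equation}
The integrand in \eqref{gen} is at most
$C\|\phi\|_{C^2}\min(1,|y|^2+v)$ in absolute value. Hence
$\|\LC_\tau\phi\|\le C\|\phi\|_{C^2}$, and $\LC\phi$ is continuous for
$\phi\in C_b^\infty$.

\begin{prop}\label{consistency}
Let $\phi\in\DC$. Then $\LC\phi(z)\to0$ as $|x|\to\infty$, uniformly in
$u$. As $\tau\to0$, uniformly on each $H_T$,
\begin{equation}\label{conv}
 \LC_\tau\phi\to\LC\phi,\qquad
 \int|\Delta_y\phi(z)|\min(1,v)\,\mu^\tau_z(dy\,dv)\to0 .
\end{equation}
\end{prop}

\Pf For large $|x|$ both integrands vanish unless $|y|>|x|/2$, so by
\eqref{upper} both integrals are $O(|x|^{-\al})$ uniformly in $u$ and
$\tau\ge0$. It therefore suffices to pass to the limit along sequences
$\tau\to0$, $z_\tau\to z$.

By \eqref{upper} the measures $\mu^\tau_{z_\tau}$ are bounded and tight
outside each neighbourhood of the origin. Let $\mu$ be a vague limit
point on $H\setminus\{0\}$. By \eqref{taily} and \eqref{tailv}, its
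marginals on $\{y\ne0\}$ and on $\{v>0\}$ are those of $\mu^0_z$. Since
$\ep\tau^{-1/\al}>A$ for small $\tau$, \eqref{tailv} also gives, for all
$\ep,A>0$,
\[
 \mu(|y|>\ep,\ v>\ep)\le \be^{-1}\ep^{-\be}\limsup w(z_\tau,A).
\]
The left side of \eqref{tailv} is continuous at $z$ whenever
$p(z;v=n)=p(z;|y|=A)=0$. So for all but countably many $A$ its uniform
limit $w(\cdot,A)$ is continuous at $z$, and the upper limit above is
$w(z,A)$. Letting $A\to\infty$, we see that $\mu$ is carried by the
axes. Thus $\mu=\mu^0_z$.

The two integrands are bounded and continuous, and converge uniformly
as $z_\tau\to z$. A neighbourhood of the origin is negligible by
\eqref{small}. Hence both integrals converge to the integrals against
$\mu^0_z$, and the second of these is zero. \Qed

\section{The range of the limiting generator}

Put $a(z,\om)=S(z,\om)/w(z)$, and for $\theta,\ep\ge0$ let
\[
 \AC_\ep\phi(z)=\int a(z,\om)\,d\om\int_0^\infty
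 \frac{\Delta_{r\om}\phi(z)}{(r+\ep)^{1+\al}}\,dr
 +\int_0^\infty\frac{\phi(x,u+v)-\phi(z)}{(v+\ep)^{1+\be}}\,e^{-\theta v}dv .
\]
For $\ep>0$ this is a bounded operator in $C_\infty(H)$. The operator
$\AC=\AC_0$ is related to $\LC$ by
\begin{equation}\label{conj}
 \LC(e^{-\theta u}\phi)=-we^{-\theta u}(\la_\theta-\AC)\phi,\qquad
 \la_\theta=\int_0^\infty\frac{1-e^{-\theta v}}{v^{1+\be}}\,dv=\theta^\be\la_1 .
\end{equation}
Dividing by $w$ has made the $v$-term translation invariant, and so we
shall need regularity in $x$ only.

\begin{prop}\label{range}
There is $K>0$ such that $(\la-\AC)C_c^\infty$ is dense in
$C_\infty(H)$ for all $\la>K$ and $\theta\ge0$.
\end{prop}

\Pf {\em Step 1: the coefficients.} Let $\si=a^{1/\al}$. Take two
points $(x,u)$ and $(x',u)$ at distance $\ell>0$, and mark values at
the second by a prime. We claim that
\begin{equation}\label{coeff}
 \int(a+|\nabla_za|)\,d\om\le C,\qquad
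 \int|\si-\si'|^\al\,d\om\le C\ell^\al .
\end{equation}
The first bound is clear from (A). Next,
$0\le S+(\nabla_xS,y)+C|y|^2$ for all $y\in\R^d$ by Taylor's formula,
whence Glaeser's inequality $|\nabla_xS|^2\le4CS$. So $\sqrt S$ is
Lipschitz in $x$, and $|\sqrt a-\sqrt{a'}|\le C(1+\sqrt{a'})\ell$. As
$\si=(\sqrt a)^{2/\al}$ and $2/\al>1$, the mean value theorem gives
$|\si-\si'|^\al\le C(1+a+a')\ell^\al$, which proves the second bound.

\medskip\noindent
{\em Step 2: a H\"older estimate.} Let $\ga=\al/2$ and
$[G]=\sup|G(x,u)-G(x',u)|/|x-x'|^\ga$. We show that, for $\ep>0$ and
all $h>0$ small enough in terms of $\ep$,
\begin{equation}\label{holder}
 [G+h\AC_\ep G]\le(1+Kh)[G],
\end{equation}
where $K$ does not depend on $\ep$ or $\theta$. Replacing $r$ by
$\si r-\ep$ turns the first term of $\AC_\ep G(x,u)$ into
\[
 \int\Delta_yG(x,u)\,dm,\qquad y=(\si r-\ep)_+\,\om,\qquad
 dm=r^{-1-\al}dr\,d\om .
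\]
The same holds at $(x',u)$ with $y'=(\si'r-\ep)_+\om$, and
$|y-y'|\le r|\si-\si'|$. Both integrals may be restricted to the set
where $r\max(\si,\si')>\ep$, whose $m$-measure is at most
$C\ep^{-\al}$. So for small $h$ the number $(G+h\AC_\ep G)(x,u)$ is an
average of
\[
 \tfrac12[G(x+y,u)+G(x-y,u)],\qquad G(x,u+v),\qquad G(x,u),
\]
the first having weight $h\,dm$ on that set. The value at $(x',u)$ is
the corresponding average with the same weights. Terms of the last two
kinds differ by at most $[G]\ell^\ga$. By concavity and the
parallelogram law, terms of the first kind differ by at most
\[
 \tfrac12[G]\sum_{\pm}|x-x'\pm(y-y')|^\ga
 \le[G]\,(\ell^2+r^2|\si-\si'|^2)^{\ga/2}.
\]
Rescaling $r$, we find
\[
 \int\big((\ell^2+r^2|\si-\si'|^2)^{\ga/2}-\ell^\ga\big)\,dm
 =\ell^{\ga-\al}\int|\si-\si'|^\al d\om
 \int_0^\infty\frac{(1+r^2)^{\ga/2}-1}{r^{1+\al}}\,dr .
\]
The last integral is finite because $\ga<\al<2$. By \eqref{coeff} the
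right side is at most $K\ell^\ga$, and \eqref{holder} follows.

Now fix $g\in C_c^\infty$ and $\la>K$. As $I+h\AC_\ep$ is a
contraction, the series
$G=h\sum_{k\ge0}(1+\la h)^{-k-1}(I+h\AC_\ep)^kg$ converges in
$C_\infty(H)$. Its sum satisfies
\begin{equation}\label{resolvent}
 (\la-\AC_\ep)G=g,\qquad \|G\|\le\frac{\|g\|}{\la},\qquad
 [G]\le\frac{[g]}{\la-K}.
\end{equation}

\noindent
{\em Step 3: mollification.} Take a smooth probability density $\rho$
with compact support in $\{|z|<1,\ u>0\}$. Put
$\rho_\eta=\eta^{-d-1}\rho(\cdot/\eta)$ and
$MG(z)=\int\rho_\eta(\zeta-z)G(\zeta)\,d\zeta$. The operator $M$ commutes
with $\Delta_y$ and with the $v$-term of $\AC_\ep$. Therefore
\[
 (\AC_\ep M-M\AC_\ep)G(z)=\int d\om\int_0^\infty\frac{dr}{(r+\ep)^{1+\al}}
 \int k_\om(\zeta)\,\Delta_{r\om}G(\zeta)\,d\zeta ,
\]
where $k_\om(\zeta)=\rho_\eta(\zeta-z)(a(z,\om)-a(\zeta,\om))$. By
\eqref{coeff}, $\int\|k_\om\|_{L^1}d\om\le C\eta$ and
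$\int\|\nabla k_\om\|_{L^1}d\om\le C$. With $b=(r\om,0)$, a shift of
variable shows that the inner integral equals
\[
 \tfrac12\int\big(k_\om(\zeta)-k_\om(\zeta+b)\big)
 \big(G(\zeta+b)-G(\zeta)\big)\,d\zeta .
\]
Integrated in $\om$, this is at most $C\min(r,\eta)[G]r^\ga$ in
absolute value. Hence
\begin{equation}\label{comm}
 \|(\AC_\ep M-M\AC_\ep)G\|\le C[G]\int_0^\infty\frac{\min(r,\eta)}{r^{1+\al/2}}\,dr
 \le C[G]\,\eta^{1-\al/2}.
\end{equation}
For $\phi=MG$, \eqref{resolvent} gives
\[
 (\la-\AC)\phi-g=(Mg-g)+(M\AC_\ep-\AC_\ep M)G+(\AC_\ep-\AC)\phi .
\]
By \eqref{resolvent} and \eqref{comm}, the first two terms are small
for small $\eta$, uniformly in $\ep$. For fixed $\eta$ the norm
$\|\phi\|_{C^2}$ is bounded uniformly in $\ep$, so the third term tends
to zero as $\ep\to0$, by dominated convergence of the kernels. Finally,
$\phi$ and its derivatives vanish at infinity, so $\phi$ is a
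$C^2$-limit of functions from $C_c^\infty$, and
$\|\AC\,\cdot\|\le C\|\cdot\|_{C^2}$. Thus $g$ lies in the closure of
$(\la-\AC)C_c^\infty$, and such $g$ are dense. \Qed

By a {\em limit process} we mean any c\`adl\`ag process $X^0=X=(Y,V)$
in $H$, started at $(x,0)$, for which
\begin{equation}\label{mart}
 \phi(X(s))-\int_0^s\LC\phi(X(s'))\,ds'
\end{equation}
is a martingale for each $\phi\in C_c^\infty$. The Feller process
generated by $\LC$, which is the limit in \cite{Ko}, is of this kind.

\begin{remark}
Proposition \ref{range} also shows that this Feller process exists. A
densely defined operator $B$ in $C_\infty(H)$ obeying the positive
maximum principle has a closure that generates a positive contraction
semigroup if and only if $\la-B$ has dense range for some $\la>0$
(Hille--Yosida, \cite[Theorem 4.2.2]{EK}). With $\theta=0$ this applies
to $\AC=w^{-1}\LC$ on $C_c^\infty$. A generator of a contraction
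semigroup in $C_\infty(H)$ remains one after multiplication by a
continuous function $w$ with $c\le w\le C$ \cite{Do}. So the same
conclusion holds for $\LC$. There is no killing, since
$\|\LC(\chi(\cdot/R))\|\to0$ as $R\to\infty$ for a smooth cutoff
$\chi$.
\end{remark}

\section{Hitting times and occupation measures}

We now treat the walks ($\tau>0$) and the limit process ($\tau=0$)
together. By cutting off and bounded convergence, \eqref{mart} is a
martingale for all $\phi\in C_b^\infty$. For $\tau>0$ the same is true
of $X^\tau$ and $\LC_\tau$ along the times $s=k\tau$.

If $\chi(u)\ge0$ belongs to $C_b^\infty$ and is non-increasing, then
$\LC_\tau\chi\le0$. In particular $\chi(V(s))$ is a non-negative
supermartingale, and stays at zero once it gets there. Taking $\chi$
with zero set $[b,\infty)$, for every rational $b>0$, shows that $V$,
like $V^\tau$, is non-decreasing. Define the hitting times and the
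occupation measures by
\[
 Z^\tau(t)=\inf\{s:V^\tau(s)>t\},\qquad
 (g,U^\tau)=E_{x,0}\int_0^\infty g(X^\tau(s))\,ds ,
\]
and write $Z=Z^0$.

\begin{prop}\label{dynkin}
(i) If $\de>0$ and $0\le\tau\le c\de^\be$, then for all $x$ and $b$
\begin{equation}\label{strip}
 U^\tau(b\le u\le b+\de)\le C\de^\be .
\end{equation}
(ii) If $0\le\tau\le c$, then $U^\tau(H_t)\le C(t+1)$ and
$(e^{-u},U^\tau)\le C$. Moreover, for $f\in C_b^\infty$ and
$\psi\in C_c^\infty$,
\begin{gather}
 E_{x,0}f(X^\tau(Z^\tau(t)))=f(x,0)+(\1_{H_t}\LC_\tau f,U^\tau),
 \label{stop}\\
 (\LC_\tau\psi,U^\tau)=-\psi(x,0). \label{green}
\end{gather}
\end{prop}

\Pf (i) Take $\chi$ as above, equal to $1$ for $u\le b+\de$ and to $0$
for $u\ge b+2\de$. Then $-\LC_\tau\chi\ge0$ everywhere, and on the strip
$-\LC_\tau\chi(z)\ge\mu^\tau_z(v>2\de)\ge c\de^{-\be}$ by \eqref{lower}.
The martingale property gives $(-\LC_\tau\chi,U^\tau)\le\chi(0)\le1$,
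and \eqref{strip} follows.

(ii) Summing over strips of width one gives the two bounds. Since
$V^\tau$ is non-decreasing, $V^\tau(s)\le t$ for $s<Z^\tau(t)$ and
$V^\tau(s)>t$ for $s>Z^\tau(t)$. Hence
$E_{x,0}Z^\tau(t)=U^\tau(H_t)<\infty$, and optional stopping gives
\eqref{stop}. For \eqref{green}, apply \eqref{stop} to $\psi$ with $t$
so large that $\psi$, and hence $\LC_\tau\psi$, vanishes for $u\ge t$.
\Qed

\section{The limit theorem for position dependent CTRW}

\begin{theorem}\label{main}
Assume (A) and (B). Let $f\in C_\infty(H)$, or let
$f\in C_\infty(\R^d)$ be regarded as a function of the first
coordinate. Then for every $T>0$
\[
 E_{x,0}f(X^\tau(Z^\tau(t)))\to E_{x,0}f(X(Z(t))),\qquad\tau\to0,
\]
uniformly in $t\in[0,T]$ and $x\in\R^d$.
\end{theorem}

\begin{remark}
This contains Theorem 5.1 of \cite{Ko}, where the walk is indexed by
the number of steps, so that our $Y^\tau(Z^\tau(t))$ is written
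$Y^\tau(Z^\tau(t)/\tau)$. The test function is declared there on $H$ but
evaluated at $Y$; both readings are covered. As in that theorem, the
assertion concerns marginals and not laws on path space.
\end{remark}

\Pf By uniform approximation we may take $f\in\DC$. By \eqref{stop},
\eqref{conv} and the bound on $U^\tau(H_T)$, the difference of the two
expectations is
\begin{equation}\label{diff}
 (\1_{H_t}\LC f,\ U^\tau-U^0)+o(1),
\end{equation}
uniformly in $t\le T$ and $x$.

Fix $\de\in(0,1)$ and let $\tau\le c\de^\be$. For integers
$0\le j\le T/\de$ choose continuous functions $\chi_j(u)$ with values in
$[0,1]$, equal to $1$ for $u\le j\de$ and to $0$ for $u\ge(j+1)\de$. If
$j\de\le t<(j+1)\de$, then by \eqref{strip} replacing $\1_{H_t}$ by
$\chi_j$ changes \eqref{diff} by at most $C\de^\be$.

Choose $\theta\ge1$ with $\la_\theta>K$. By Proposition
\ref{consistency}, $w^{-1}e^{\theta u}\chi_j\LC f\in C_\infty(H)$. So
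Proposition \ref{range} and \eqref{conj} provide
$\psi_j\in C_c^\infty$ with
\[
 |\chi_j\LC f-\LC\psi_j|\le\de e^{-\theta u}.
\]
By Proposition \ref{dynkin} (ii), replacing $\chi_j\LC f$ by
$\LC\psi_j$ costs at most $C\de$. Finally, by \eqref{green},
\[
 (\LC\psi_j,\ U^\tau-U^0)=(\LC\psi_j-\LC_\tau\psi_j,\ U^\tau).
\]
The integrand on the right vanishes outside a fixed $H_{T'}$ and tends
to zero uniformly, so the right side tends to zero uniformly in $x$.
There are finitely many $j$. Hence the upper limit of the supremum of
the absolute value of \eqref{diff} is at most $C\de^\be$, and $\de$ is
arbitrary. \Qed

The time $Z^\tau(t)$ includes the step that carries the clock past
$t$. The walk \eqref{ctrw} stops one step earlier, and this convention
also appears in the proof in \cite{Ko}. It leads to the same limit.

\begin{corollary}
For $f\in C_\infty(\R^d)$, Theorem \ref{main} remains true with
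$Y^\tau(Z^\tau(t)-\tau)$ in place of $Y^\tau(Z^\tau(t))$.
\end{corollary}

\Pf We may take $f$ smooth with compact support. Conditioning on the
state before the last step and using the symmetry of $p$, we see that
the two expectations for the walk differ by
\[
 \int_{H_t}U^\tau(dz)\int_{v>t-u}\Delta_yf(z)\,\mu^\tau_z(dy\,dv).
\]
The inner integral is bounded by \eqref{upper}, so for small $\tau$ the
strip $t-\de\le u\le t$ contributes at most $C\de^\be$. For $u<t-\de$
the inner integral tends to zero uniformly, by the second limit in
\eqref{conv}. Let $\tau\to0$ and then $\de\to0$. \Qed

\end{document}
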